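\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\fe}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\hit}{\mathbf t}
\newcommand{\ret}{\mathbf r}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{{\bf A short proof of the exponential law for rare patterns in Gibbsian random fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract:}
Abadi, Chazottes, Redig and Verbitskiy proved that the first occurrence of a pattern $A$ in a mixing Gibbs random field on $\Z^d$, $d\ge2$, follows an exponential law up to an error $C\,\Pr(A)^\rho e^{-ct}$, for some $\rho>0$. We give a short, self-contained proof. One induction, modelled on that of the Lov\'asz local lemma, determines the probability of finding the pattern at a site given that it was not found earlier. The theorem then follows from the chain rule, with no decomposition into blocks and no second moment estimate. The proof gives an explicit parameter and the exponent $\rho=1/d$, which is optimal.
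\end{quote}

\section{Introduction}

In a system with weak dependence, the time needed to meet a rare event is close to an exponential random variable. For mixing processes, quantitative forms of this principle were obtained by Galves and Schmitt \cite{GS} and Abadi \cite{Ab}; see also \cite{AS}. For random fields, Wyner \cite{W} treated the $\psi$-mixing case by the Chen--Stein method. Abadi, Chazottes, Redig and Verbitskiy \cite{ACRV} proved the exponential law for Gibbs fields under a non-uniform $\varphi$-mixing condition, which holds for instance in the Ising model at high temperature. Their error term decays both with the probability of the pattern and with the rescaled time $t$. The decay in $t$ is what their large deviation results require.

The proof in \cite{ACRV} cuts the observation window into blocks of intermediate size, separated by corridors. An iteration lemma shows that the blocks are almost independent. The parameter of the exponential law is defined through a single block, and a second moment estimate keeps it away from zero. The later proofs of such bounds for fields that we know of, for the low-temperature Ising model \cite{CR} and for approximate matching \cite{CRV}, follow the same scheme.

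Here we inspect the window one site at a time. The probability of never seeing the pattern is exactly $\prod_x(1-h_x)$, where $h_x$ is the probability of seeing it at $x$ given that it was absent at all earlier sites. Our only lemma says that, up to a small \emph{relative} error, $h_x$ is the unconditional probability of seeing the pattern at $x$ and at no earlier site near $x$. In the lexicographic order, this last probability is the same for all $x$ away from the boundary, and its value defines the parameter. A union bound then replaces the second moment estimate. Since the errors are relative, the decay in $t$ needs no separate argument. Since there is no block size to tune, nothing is lost in the exponent.

The ingredients have known origins. The induction in the lemma is a two-sided version of the one used by Erd\H os and Lov\'asz \cite{EL} for the local lemma, with mixing in place of independence. Estimating the factors of the chain rule by separating near from far events is also how Boppana and Spencer \cite{BS} prove Janson's inequality; see \cite{LS} for the use of the local lemma in Poisson-type asymptotics. Our parameter is O'Brien's expression for the extremal index \cite{OB}, in the form given for fields by Soja-Kukie\l a \cite{SK}, who assumes the factorization over blocks and obtains an $o(1)$ error. For processes, a similar parameter is used in \cite{AV,AAG}. From \cite{ACRV} we keep the decoupling distance $n^{d+1}$ and the observation that, when $d\ge2$, a second copy of a pattern of size $n$ prescribes at least $n$ further spins. No result of these papers is used in the proofs below.

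Section \ref{results} fixes the notation and states the results. Section \ref{gibbs} derives the one property of Gibbs measures that we need. The exponential law is proved in Section \ref{mainproof}. Section \ref{others} proves two complements, on the optimality of the exponent and on repetitions.

\section{Definitions and results}\label{results}

Let $d\ge2$ and let $\mathcal A$ be a finite alphabet with at least two letters (the case of one letter is trivial). Let $\Pr$ be a translation-invariant probability measure on $\Omega=\mathcal A^{\Z^d}$. For $W\subseteq\Z^d$, we write $\sigma_W$ for the restriction of $\sigma\in\Omega$ to $W$, and $\fe_W$ for the sigma-field it generates. Translations act by $\tau_x\sigma(y)=\sigma(x+y)$. We use the norms $|x|=\sum_i|x_i|$ and $\|x\|=\max_i|x_i|$.

Put $C_n=[0,n]^d\cap\Z^d$. An {\bf $n$-pattern} is an element $A$ of $\mathcal A^{C_n}$. Its cylinder is $\C(A)=\{\sigma:\sigma_{C_n}=A\}$, and $\Pr(A)$ is short for $\Pr(\C(A))$.

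\begin{definition}[Occurrence and repetition]
The first occurrence of an $n$-pattern $A$ is
\[
\hit_A(\sigma)=\min\bigl\{k\ge1:\ (\tau_x\sigma)_{C_n}=A\text{ for some }x\in C_k\setminus\{0\}\bigr\},
\]
with $\min\varnothing=\infty$. The first repetition is $\ret_n(\sigma)=\hit_{\sigma_{C_n}}(\sigma)$.
\end{definition}

\begin{definition}[Mixing]
For $m>0$ let
\[
\varphi(m)=\sup\frac1{|W|}\,\bigl|\Pr(G\mid H)-\Pr(G)\bigr|,
\]
where $W,W'$ range over nonempty finite sets at $|\cdot|$-distance at least $m$, and $G\in\fe_W$, $H\in\fe_{W'}$, $\Pr(H)>0$. We call $\Pr$ {\bf non-uniformly exponentially $\varphi$-mixing} if, for some $c_1,c_2>0$,
\begin{equation}\label{mix}
\varphi(m)\le c_1e^{-c_2m}\qquad\text{for all }m>0.
\end{equation}
\end{definition}

The following is the main theorem of \cite{ACRV}, with the same hypotheses. There it is stated with some exponent $\rho>0$ in place of $1/d$, and some interval $[\Lambda_1,\Lambda_2]\subseteq(0,\infty)$ in place of $[\frac12,1]$.

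\begin{theorem}\label{thm1}
Let $\Pr$ be a translation-invariant Gibbs measure satisfying \eqref{mix}. There are $C,c>0$ with the following property. For every $n$ and every $n$-pattern $A$ there is $\lambda_A\in[\frac12,1]$ such that, for all $t>0$,
\begin{equation}\label{main}
\Bigl|\,\Pr\Bigl\{\hit_A>\Bigl(\frac t{\lambda_A\Pr(A)}\Bigr)^{1/d}\Bigr\}-e^{-t}\,\Bigr|
\le C\,\Pr(A)^{1/d}\,e^{-ct}.
\end{equation}
\end{theorem}

\begin{remark}
For large $n$ the proof gives more. The parameter is given by \eqref{lambda}, and it tends to $1$ uniformly in $A$. Moreover, \eqref{log} shows that the probability in \eqref{main} is $e^{-t}(1+o(1))$ as $n\to\infty$ whenever $t=o(\Pr(A)^{-1/d})$.
\end{remark}

The exponent $1/d$ cannot be raised by another choice of parameters bounded away from $0$ and $\infty$.

\begin{theorem}\label{thm2}
For every pattern $A$ and every $\lambda$ with $0<\lambda\Pr(A)\le1$,
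\[
\sup_{t>0}\ \Bigl|\,\Pr\Bigl\{\hit_A>\Bigl(\frac t{\lambda\Pr(A)}\Bigr)^{1/d}\Bigr\}-e^{-t}\,\Bigr|
\ge e^{-3^d}\bigl(\lambda\Pr(A)\bigr)^{1/d}.
\]
\end{theorem}

The lemma behind Theorem \ref{thm1} also gives the law of repetitions. This includes the ``badly self-repeating'' patterns that are set aside in \cite{ACRV}.

\begin{theorem}\label{thm3}
Under the hypotheses of Theorem \ref{thm1}, there are $C',c'>0$ such that for all large $n$, all $n$-patterns $A$ and all $t>0$, with $s=(t/(\lambda_A\Pr(A)))^{1/d}$,
\[
\Bigl|\,\Pr\bigl\{\ret_n>s\bigm|\C(A)\bigr\}
-e^{-t}\,\Pr\bigl\{\ret_n>\min(s,n^{d+1})\bigm|\C(A)\bigr\}\Bigr|
\le C'\,\Pr(A)^{1/d}\,e^{-c't}.
\]
\end{theorem}

\section{Gibbsian random fields and finite energy}\label{gibbs}

An interaction $U$ assigns an $\fe_X$-measurable function $U(X,\cdot)$ to each finite $X\subseteq\Z^d$. As in \cite{ACRV}, it is assumed to be translation invariant, with
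\[
\|U\|=\sum_{X\ni0}\sup_\sigma|U(X,\sigma)|<\infty .
\]
If $\Pr$ is a Gibbs measure for $U$, then by definition (see \cite{Geo}) the conditional law of $\sigma(x)$ given all other spins is proportional to $\exp(-\sum_{X\ni x}U(X,\sigma))$. So each letter has conditional probability at least $a=e^{-2\|U\|}/|\mathcal A|$, and therefore at most $1-a$. Applying this to the sites of a finite set $W$ one after another gives the finite energy property:
\begin{equation}\label{energy}
a^{|W|}\le\Pr(\sigma_W=\eta\mid\fe_{W^c})\le(1-a)^{|W|}
\qquad\text{a.s., for all }\eta\in\mathcal A^W.
\end{equation}
Nothing else about Gibbs measures will be used.

\section{Proof of Theorem \ref{thm1}}\label{mainproof}

Fix an $n$-pattern $A$ and put $p=\Pr(A)$ and $\eps=p^{1/d}$. For $x\in\Z^d$ and finite $S\subseteq\Z^d$, let
\[
E_x=\{(\tau_x\sigma)_{C_n}=A\},\qquad N_S=\bigcap_{y\in S}E_y^c
\]
be the events that $A$ occurs at $x$, and that it occurs at no site of $S$.

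\subsection{Preliminary results}

Let $R=n^{d+1}$, $B=\{y:\|y\|\le R\}$ and $K=(4R+1)^d$. By \eqref{energy}, $a^{(n+1)^d}\le p\le(1-a)^{(n+1)^d}$. By \eqref{mix}, $\varphi(R-n)\le c_1e^{-c_2(n^{d+1}-n)}$. Since $R$ and $K$ are polynomials in $n$, and $d\ge2$, there is $n_0\ge2$, independent of $A$, such that for $n\ge n_0$
\begin{equation}\label{large}
K(n+1)^d\varphi(R-n)\le p^2,\qquad 8Kp\le\eps\le1,\qquad K(1-a)^n\le 1/R .
\end{equation}

Let $n\ge n_0$. Suppose that $T,T'$ are finite sets with $|T|\le K$ and $\|y-z\|>R$ for all $y\in T$, $z\in T'$. Then $T+C_n$ has at most $K(n+1)^d$ sites and lies at distance at least $R-n$ from $T'+C_n$. So the first inequality in \eqref{large} gives
\begin{equation}\label{decouple}
|\Pr(G\cap H)-\Pr(G)\Pr(H)|\le p^2\,\Pr(H)
\end{equation}
whenever $G$ is determined by $(E_y)_{y\in T}$ and $H$ by $(E_z)_{z\in T'}$.

\begin{lemma}[One-site estimate]\label{onesite}
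Let $n\ge n_0$. For every finite $S\subseteq\Z^d$ we have $\Pr(N_S)>0$ and, for every $x\in\Z^d$,
\[
\bigl|\,\Pr(E_x\mid N_S)-\Pr(E_x\cap N_{S\cap(x+B)})\,\bigr|\le\eps p .
\]
In particular, $\Pr(E_x\mid N_S)\le2p\le\frac14$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. The empty set is trivial, so let $S\ne\varnothing$ and assume the lemma for all proper subsets of $S$. For any $y\in S$ we get $\Pr(N_S)\ge\frac34\Pr(N_{S\setminus\{y\}})>0$.

Split $S$ into the sets $S_1$, $S_2$, $S_3$ of sites $y$ for which $\|y-x\|$ lies in $[0,R]$, $(R,2R]$, $(2R,\infty)$ respectively. Note that $|S_1\cup S_2|\le K$ and $|S_2|<K$. Let $\Q=\Pr(\,\cdot\mid N_{S_3})$. We must compare
\[
\Pr(E_x\mid N_S)=\frac{\Q(E_x\cap N_{S_1}\cap N_{S_2})}{\Q(N_{S_1\cup S_2})}=:\frac uv
\qquad\text{with}\qquad m:=\Pr(E_x\cap N_{S_1})\le p .
\]

If $y\in S_1\cup S_2$, then $S_3$ is a proper subset of $S$, and so $\Q(E_y)\le2p$ by induction. Hence $v\ge1-2Kp\ge\frac34$.

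For $u$ we apply \eqref{decouple} twice. With $G=E_x\cap N_{S_1}$ and $H=N_{S_3}$, it gives
\[
|\Q(E_x\cap N_{S_1})-m|\le p^2 .
\]
With $G=E_x$ and $H=E_y\cap N_{S_3}$, where $y\in S_2$, it gives
\[
\Q(E_x\cap E_y)\le(p+p^2)\,\Q(E_y)\le4p^2 .
\]
A union bound over $S_2$ now yields $|u-m|\le(1+4|S_2|)p^2\le4Kp^2$. Therefore
\[
\Bigl|\frac uv-m\Bigr|\le\frac{|u-m|+m(1-v)}v\le\frac43\,(4Kp^2+2Kp^2)=8Kp^2\le\eps p .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Assume first that $n\ge n_0$.

\medskip\noindent\emph{The parameter.}
Let $\prec$ be the strict lexicographic order on $\Z^d$, which is translation invariant. Define
\begin{equation}\label{lambda}
\lambda=\lambda_A=\Pr(N_{B^-}\mid E_0),\qquad B^-=\{y\in B:y\prec0\}.
\end{equation}
If $y\ne0$, a whole face of $y+C_n$ lies outside $C_n$, and this face has $(n+1)^{d-1}\ge n$ sites. So $\Pr(E_y\mid E_0)\le(1-a)^n$ by \eqref{energy}. A union bound and \eqref{large} give
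\begin{equation}\label{nearone}
0\le1-\lambda\le1/R\le1/2 .
\end{equation}

\medskip\noindent\emph{The chain rule.}
Given $t>0$, put $s=(t/(\lambda p))^{1/d}$, $k=\lfloor s\rfloor$, $L=k+1$ and $V=C_k\setminus\{0\}$, so that $\{\hit_A>s\}=N_V$. For $x\in V$ let
\[
V_x=\{y\in V:y\prec x\},\qquad h_x=\Pr(E_x\mid N_{V_x}),\qquad m_x=\Pr(E_x\cap N_{V_x\cap(x+B)}).
\]
Then $\Pr(N_V)=\prod_{x\in V}(1-h_x)$. By Lemma \ref{onesite}, $|h_x-m_x|\le\eps p$ and $h_x\le2p\le\frac14$. The latter implies $|\log(1-h_x)+h_x|\le h_x^2\le4p^2\le\eps p$. Thus
\begin{equation}\label{one}
\Bigl|\log\Pr(N_V)+\sum_{x\in V}m_x\Bigr|\le2\eps pL^d .
\end{equation}

We always have $V_x\cap(x+B)\subseteq x+B^-$. Hence $\lambda p\le m_x\le p$, and $0\le m_x-\lambda p\le p/R$ by \eqref{nearone}. If all coordinates of $x$ lie in $[R+1,k-R]$, the inclusion is an equality and $m_x=\lambda p$. This covers all but at most $d(2R+1)L^{d-1}\le3dRL^{d-1}$ sites of $V$. Furthermore, $|V|$ and $s^d$ both lie in $[k^d,L^d]$, so they differ by at most $dL^{d-1}$. Since $t=\lambda ps^d$, we get
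\begin{equation}\label{two}
\Bigl|\sum_{x\in V}m_x-t\Bigr|\le\frac pR\cdot3dRL^{d-1}+dpL^{d-1}=4dpL^{d-1}.
\end{equation}

As $p=\eps^d$, the bounds in \eqref{one} and \eqref{two} add up to $\eps\,[\,2(\eps L)^d+4d(\eps L)^{d-1}]$. Here $\eps L\le1+\eps s\le1+(2t)^{1/d}$, so both powers of $\eps L$ are at most $2^d(1+t)$. With $D=2^d(4d+2)$, we have proved
\begin{equation}\label{log}
\bigl|\log\Pr\{\hit_A>s\}+t\bigr|\le D\eps\,(1+t)\qquad\text{for all }t>0 .
\end{equation}
Increase $n_0$, independently of $A$, so that $D\eps\le\frac12$ for $n\ge n_0$. Using $|e^z-1|\le|z|e^{|z|}$ and $1+t\le4e^{t/4}$, we obtain
\[
\bigl|\Pr\{\hit_A>s\}-e^{-t}\bigr|\le D\eps\,(1+t)\,e^{(1-t)/2}\le7D\,\eps\,e^{-t/4}.
\]
This is \eqref{main} for $n\ge n_0$.

\medskip\noindent\emph{Small patterns.}
For $n<n_0$ take $\lambda_A=1$, so that $s=(t/p)^{1/d}\ge t^{1/d}$. There are only finitely many such patterns, each with $p>0$. It is therefore enough to check that $\Pr\{\hit_A>s\}$ decays exponentially in $t$ for each of them. Let $j=\lfloor s/(n+1)\rfloor$, so that $j^d\ge t/(2n+2)^d-1$. The cubes $x+C_n$ with $x\in(n+1)\{1,\dots,j\}^d$ are disjoint, and none of them carries $A$ when $\hit_A>s$. By \eqref{energy}, each carries $A$ with conditional probability at least $b=a^{(n+1)^d}$, given the spins outside it. Hence
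\[
\Pr\{\hit_A>s\}\le(1-b)^{j^d}\le\exp\bigl(1-bt/(2n+2)^d\bigr).
\]
Increasing $C$ and decreasing $c$ to cover these patterns completes the proof.\qed

\section{Proof of the other theorems}\label{others}

\subsection{Proof of Theorem \ref{thm2}}

Let $\delta=(\lambda\Pr(A))^{1/d}\le1$ and $k=\lceil1/\delta\rceil$, so that $1\le\delta k\le2$. Because $\hit_A$ takes only integer values (or $\infty$), the probability in the statement is constant for $t$ in the interval $[(\delta k)^d,(\delta k+\delta)^d)$. This interval lies in $[1,3^d]$ and has length at least $d\delta\ge2\delta$. The oscillation of $e^{-t}$ on it is thus at least $2\delta e^{-3^d}$, and the uniform distance from $e^{-t}$ to any constant is at least half of that.\qed

\subsection{Proof of Theorem \ref{thm3}}

Let $n\ge n_0$ and keep the notation of Section \ref{mainproof}. On $E_0=\C(A)$ we have $\ret_n=\hit_A$. The two conditional probabilities in the statement are therefore $\Pr(N_V\mid E_0)$ and $\zeta:=\Pr(N_{V\cap B}\mid E_0)$. By Bayes' formula and Lemma \ref{onesite} with $x=0$ and $S=V$,
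\[
\Bigl|\frac{\Pr(N_V\mid E_0)}{\Pr(N_V)}-\zeta\Bigr|=\Bigl|\frac{\Pr(E_0\mid N_V)}p-\zeta\Bigr|\le\eps .
\]
Since $\zeta,\eps\le1$, it follows that
\[
|\Pr(N_V\mid E_0)-\zeta e^{-t}|\le\eps e^{-t}+2\,|\Pr(N_V)-e^{-t}|,
\]
and Theorem \ref{thm1} bounds the last term.\qed

\begin{remark}
Suppose that $A$ is not badly self-repeating, that is, $E_0\cap E_y=\varnothing$ for $0<|y|\le n/2$. For $|y|>n/2$, the set $(y+C_n)\setminus C_n$ has at least $n^d/(2d)$ sites. So \eqref{energy} gives $1-\zeta\le K(1-a)^{n^d/(2d)}$, which for large $n$ is at most $p^\rho$ with a fixed $\rho>0$. For such patterns Theorem \ref{thm3} thus gives the exponential law for repetitions of \cite{ACRV}.
\end{remark}

\end{document}
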